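# The conditioning of Vandermonde matrices on the unit circle and the sharp limit of super-resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a polynomial factor, the smallest singular value of every rectangular Vandermonde matrix with nodes on the unit circle. It is given by an obstacle problem for the logarithmic potential. We then solve the worst-case problem for clusters of at most $m$ nodes, at every separation below the Rayleigh length and every density below the Nyquist density. The answer is explicit, independent of the number of nodes, and sharp up to a fixed power of $m$. Earlier bounds left a gap exponential in $m$. Consequences include the exact exponential growth rate of the condition number of all contiguous Fourier submatrices, and the asymptotically sharp constant in the resolution limit for counting point sources.

## 1. Introduction

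Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$, and let $|t|_{\mathbb T}$ be the distance from $t$ to $\mathbb Z$. For a set $X\subset\mathbb T$ of $M\le N$ nodes put
$$V_N(X)=\big(e(kx)\big)_{0\le k<N,\;x\in X},\qquad \sigma(X,N)=N^{-1/2}\sigma_{\min}(V_N(X)).$$
Throughout, $c$ and $C$ denote positive **absolute** constants.

Let $\kappa$ be the largest number of nodes in a half-open arc of length $1/N$. The large sieve gives $\sqrt N\le\sigma_{\max}\le C\sqrt{\kappa N}$, so the condition number is governed by $\sigma$.

We also study the nonlinear, off-the-grid problem that motivates these matrices. For a complex measure $\theta$ write $\hat\theta(k)=\int e(kt)\,d\theta(t)$, and define
$$\varepsilon(X,N)=\inf\ \max_{|k|<N}|\hat\theta(k)-\hat\theta'(k)|.$$
The infimum is over all $\theta=\sum_{x\in X}a_x\delta_x$ with $|a_x|\ge1$ and all $\theta'$ supported on fewer than $M$ points, located anywhere. If the noise is below $\varepsilon/2$, the sparsest measure consistent with the data has the correct number of atoms. Above $\varepsilon/2$, two measures with different numbers of atoms can produce the same data.

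### 1.1 Previous results

Let the nodes be separated by $\tau/N$. For $\tau>1$ one has $\sigma^2\ge1-1/\tau$, by Moitra [Mo] and Aubel–Bölcskei [AB]. The regime $\tau\le1$, with clusters of at most $m$ nodes, goes back to Donoho [Do]. Kunis and Nagel [KN1] treated $m=2$ under additional technical conditions.

**General clusters.** Lower bounds of order $\tau^{m-1}$ were proved under various hypotheses in [BDGY, LL, KN2, BG, Li]. The most recent is due to Chen, Lin and Zhang [CLZ]. They prove $\sigma\ge(c\tau)^{m-1}$ if $N\ge4M$, the gaps between clusters exceed their diameters, and neighbouring clusters of sizes $m',m''$ are at least $(m'+m''+2)/N$ apart.

On the real line, the theory of exponential divided differences [AI, BKL] gives the order $\tau^{m-1}$ up to the critical density, with constants depending on $m$ and the density. None of these results identifies the base of the exponential. Batenkov and Goldman [BG] point out this gap.

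**Exact exponential rates.** These were known for one equispaced cluster in the limit $N\to\infty$ (Slepian [Sl]) and for square matrices (Shah and Urschel [SU]). For rectangular contiguous Fourier submatrices, Barnett [Ba] proved a lower bound on the condition number. Shah and Urschel leave the rectangular case open.

**Resolution limit.** Liu and Zhang [LZ] studied the separation needed to count $m$ sources at cutoff frequency $\Omega$ and noise-to-amplitude ratio $\epsilon$. Liu and Ammari [LA] showed that $2e\pi\,\Omega^{-1}\epsilon^{1/(2m-2)}$ suffices, and found the exact limit for $m=2$.

### 1.2 New results

Call $X$ **$(m,\rho,\tau)$-regular** if its lift $X+\mathbb Z\subset\mathbb R$ is $\tau/N$-separated and has at most $m$ points in every half-open interval of length $\rho/N$. No decomposition into clusters is assumed. The ratio $m/\rho$ bounds the density of the nodes relative to the Nyquist density.

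For $\tau,\delta\in(0,1]$ define
$$\boxed{\ \Theta(\tau,\delta)=\exp\Big(\frac1{2\delta}\int_{1-\delta}^{1+\delta}\log\tan\frac{\pi\tau u}{4}\,du\Big).\ }$$
Then
$$\frac{\pi\tau}{2e}\le\Theta(\tau,\delta)\le\tan\frac{\pi\tau}4\le\tau. \tag{1}$$
The first inequality follows from $\tan u\ge u$ and the concavity of $\log$. The second follows from $\tan(A+B)\tan(A-B)\le\tan^2A$ for $0\le B<A\le\pi/4$.

**Theorem 1 (clustered nodes).** *Let $m\ge1$ be an integer, $\rho\ge m$ and $0<\tau\le1$. Put $\Theta=\Theta(\tau,m/\rho)$.*

*(a) If $\rho>m$ and $\gamma=\min(1,\rho-m)$, then every $(m,\rho,\tau)$-regular set satisfies*
$$\sqrt{\varepsilon(X,N)}\ \ge\ \sigma(X,N)\ \ge\ c\,(\gamma/m)^{3}\,\Theta^{m-1}.$$

*(b) Suppose $q=N/\rho$ is an integer. Let $X^*$ consist of $q$ equally spaced clusters, each of $m$ nodes with spacing $\tau/N$. Then $X^*$ is $(m,\rho,\tau)$-regular and*
$$\sigma(X^*,N)\ \le\ \sqrt{\varepsilon(X^*,N)}\ \le\ C\,m^{2}\,\Theta^{m-1}.$$

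Thus, for $\rho\ge m+1$, periodic equispaced clusters are the worst configuration up to a fixed power of $m$. If $N/\rho$ is not an integer, (b) applies with $N/\lfloor N/\rho\rfloor$ in place of $\rho$, and this number tends to $\rho$ as $N\to\infty$.

The threshold $\rho=m$ is sharp. If $\rho<m$ and $\tau<1$, then $N+1$ equispaced nodes are regular for large $N$, and their matrix has a kernel.

The hypothesis of [CLZ] implies $(m,m+1,\tau)$-regularity. Indeed, under that hypothesis an interval of length $L/N$ meeting several clusters contains fewer than $L$ nodes. So Theorem 1 contains their bound.

Theorem 1 rests on a formula that needs no hypothesis on the nodes. Put
$$\ell(t)=\log|1-e(t)|,\qquad U^\mu=\ell*\mu,\qquad \mu_X=\sum_{x\in X}\delta_x.$$
Let $\mu$ be either $\mu_X$ or a positive measure with bounded density. For real $n\ge\mu(\mathbb T)$ define
$$w_{\mu,n}(t)=\inf\Big\{\sup_{\mathbb T}U^{\mu+\nu}-U^{\mu+\nu}(t)\ :\ \nu\ge0,\ (\mu+\nu)(\mathbb T)=n\Big\}. \tag{2}$$
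Lemma 6 shows that a single measure $\nu$ is optimal for all $t$, and that it solves an obstacle problem. The function $w_{\mu_X,n}$ has a logarithmic pole at each node. Set
$$K_x=\lim_{t\to x}\big[w_{\mu_X,n}(t)+\log(n|t-x|)\big],\qquad K(X,n)=\max_{x\in X}K_x.$$

**Theorem 2 (arbitrary nodes).** *For every set $X$ of $M\le N$ nodes,*
$$cN^{-3}e^{-K(X,N)}\le\sigma(X,N)\le\sqrt{\varepsilon(X,N)}\le Ne^{-K(X,N)}.$$
*More generally, let $0\le h\le N/4$ be an integer and $\lambda=N/(h+1)$. Then*
$$\frac{c\,e^{-K(X,N-2h)}}{\sqrt\kappa\,\lambda^2(1+\log\lambda)}\le\sigma(X,N)\le\sqrt{\varepsilon(X,N)}\le\lambda\, e^{-K(X,N+h)}, \tag{3}$$
*where the first inequality requires $N-2h\ge M$.*

In particular, for every configuration the nonlinear threshold $\varepsilon$ equals $\sigma^2$ up to a polynomial factor.

**Corollary 3 (Fourier submatrices).** *Every contiguous $p\times p'$ submatrix $A$ of the discrete Fourier matrix of order $Q\ge2$ satisfies*
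$$\log\operatorname{cond}A=\frac12\int_{|p-p'|}^{p+p'}\log\cot\frac{\pi u}{4Q}\,du+O(\log Q),$$
*with an absolute implied constant.*

For $p=p'$ this is the rate found in [SU].

**Corollary 4 (resolution limit).** *Let $N>m\ge2$ and $0<\tau\le1$. The infimum of $\varepsilon(X,N)$ over $m$-point sets with separation at least $\Delta=\tau/N$ lies between*
$$cm^{-6}\,\Theta(\tau,m/N)^{2m-2}\quad\text{and}\quad Cm^4\,\Theta(\tau,m/N)^{2m-2}.$$

Write $\Omega=2\pi N$. As $N\to\infty$ with $\tau$ fixed, the base tends to $\tan(\Omega\Delta/8)$. In this limit the critical separation at noise level $\epsilon\le cm^{-6}$ is therefore
$$\Delta=\frac8\Omega\,\arctan\!\big(\epsilon^{1/(2m-2)}\big)\cdot e^{O((\log m)/m)}.$$
So the sharp constant for large $m$ is $8$, compared with $2e\pi\approx17.1$ in [LA].

**Corollary 5 (the real line).** *Let $\rho>m$ and $0<\tau\le1$. Let $\Lambda\subset\mathbb R$ be $\tau$-separated, with at most $m$ points in every half-open interval of length $\rho$. Then, with $\gamma$ as above, every finitely supported $a$ satisfies*
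$$\Big\|\sum_{x\in\Lambda}a_xe(x\,\cdot)\Big\|_{L^2(0,1)}\ge c\,(\gamma/m)^3\,\Theta(\tau,m/\rho)^{m-1}\|a\|_2.$$

In Donoho's model, the difference of two signals of Rayleigh index $k$ has $m=2k$ and $\rho=4k$. Noise is thus amplified by at most $Ck^3\Theta(\tau,1/2)^{-(2k-1)}$. The exponent matches Donoho's lower bound, as asked for in [DN]. The exponent alone can also be extracted from [AI, BKL].

We have not optimized the absolute constants or the polynomial factors. In the special cases they treat, [KN1] and [SU] are more precise in this respect.

**Methods.** The duality with Lagrange interpolation is standard in this subject [LL, Li]. We relax the free zeros of a Lagrange polynomial to a measure, in the spirit of Beurling–Malliavin theory, and use weighted potential theory [ST]. We return to polynomials by placing zeros at barycentres, as in Totik [To]. The worst case is identified by a variant of Baernstein's star function [Bae], in which the competing sets are required to have bounded diameter.

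## 2. The obstacle problem

We identify $\mathbb T$ with the unit circle, and write $U^\nu(z)=\int\log|z-z'|\,d\nu(z')$ also for measures in the plane. This sign is opposite to that of [ST]. A *polynomial* on $\mathbb T$ is an algebraic polynomial in $e(t)$. We use two classical results.

**(E)** [ST, Theorem I.1.3]. Let $W\ge0$ be continuous on $\mathbb T$ and not identically zero. There are a probability measure $\nu_0$ and a constant $b_0$ such that $U^{\nu_0}+\log W\le b_0$ on $\mathbb T$ outside a set of capacity zero, and $U^{\nu_0}+\log W\ge b_0$ on $\operatorname{supp}\nu_0$.

**(D)** [ST, Theorem II.3.2]. Let $\nu\neq0$ and $\nu'$ be compactly supported positive measures. Suppose $\nu$ has finite energy and the mass of $\nu'$ is at most that of $\nu$. If $U^{\nu'}\le U^\nu+a$ on $\operatorname{supp}\nu$, then this inequality holds everywhere.

**Lemma 6.** *Let $\mu$ and $n$ be as in (2).*

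*(i) There is a measure $\nu\ge0$ of mass $n-\mu(\mathbb T)$ and density at most $n$ such that $U^{\mu+\nu}$ equals its maximum $b$ over $\mathbb T$ at every point of $\operatorname{supp}\nu$.*

*(ii) For any $\nu\geq 0$ of bounded density with this mass and this maximum property, $w_{\mu,n}=b-U^{\mu+\nu}$.*

*(iii) If a polynomial $P$ of degree at most $2n$ vanishes to order at least two on $X$, then $|P|\le\|P\|_\infty\exp(-2w_{\mu_X,n})$ on $\mathbb T$.*

*Proof.* If $n=\mu(\mathbb T)$, everything is immediate with $\nu=0$. Assume $n'=n-\mu(\mathbb T)>0$.

(i) Apply (E) to $W=\exp(U^\mu/n')$ and put $\nu=n'\nu_0$, $b=n'b_0$. Then $U=U^{\mu+\nu}$ is at most $b$ almost everywhere, and at least $b$ on $\operatorname{supp}\nu$. For $y>0$,
$$\log|1-e^{-2\pi y}e(t)|=\ell(t)-\pi y+\pi y\,k_y(t),\qquad k_y(t)=\frac1{2\pi y}\log\Big(1+\frac{\sinh^2\pi y}{\sin^2\pi t}\Big).$$
Integrating in $t$ gives $\int k_y=1$. The Poisson integral of $U$ is at most $b$. So wherever $U(t)$ is finite,
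$$U(t)+\pi y\big(k_y*(\mu+\nu)(t)-n\big)\le b.$$
Since $k_y\ge0$, letting $y\to0$ gives $U\le b$ everywhere. On $\operatorname{supp}\nu$ we get $U=b$ and $k_y*\nu\le n$.

The kernels $k_y$ are even, decrease on $(0,\frac12]$, and form an approximate identity. Hence the lower symmetric derivative of $\nu$ is at most $n$ at every point of its support. By the differentiation theorem for measures, $\nu$ is absolutely continuous with density at most $n$.

(ii) Let $\nu'$ be a competitor in (2) and $b'=\sup U^{\mu+\nu'}$. On $\operatorname{supp}\nu$ we have $U^{\nu'}\le U^\nu+b'-b$. By (D) this holds everywhere, so $b'-U^{\mu+\nu'}\ge b-U^{\mu+\nu}$.

(iii) For $P\ne0$ write $\frac12\log|P|=U^{\mu_X}+U^{\nu'}+\text{const}$, where $\nu'$ is half the counting measure of the remaining zeros in $\mathbb C$. Its mass is at most $n'$, so the argument for (ii) applies. ∎

Since $U^\nu$ is continuous, the limits $K_x$ exist.

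## 3. Proof of Theorem 2

It suffices to prove (3), since the first assertion is the case $h=0$.

### 3.1 The inequality $\sigma^2\le\varepsilon$

Let $V=V_N(X)$. The Toeplitz matrix $(\hat\theta(j-k))_{0\le j,k<N}$ equals $V\operatorname{diag}(a)V^*$, so its $M$-th singular value is at least $N\sigma^2$. The corresponding matrix for $\theta'$ has rank less than $M$. The norm of their difference is therefore at least $N\sigma^2$. It is also at most $N\max_{|k|<N}|\hat\theta(k)-\hat\theta'(k)|$.

### 3.2 The upper bound on $\varepsilon$

Fix $x\in X$ and put $\mathbf v(t)=(e(kt))_{|k|<N}$. Let $d$ be the $\ell^\infty$ distance from $\mathbf v(x)$ to the span of the vectors $\mathbf v(y),\mathbf v'(y)$ with $y\in X\setminus\{x\}$.

All these vectors are fixed by the antilinear isometry $(u_k)\mapsto(\overline{u_{-k}})$. So there is a best approximation $\sum_y(\alpha_y\mathbf v(y)+\beta_y\mathbf v'(y))$ with real coefficients. Take
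$$\theta=\delta_x+A\sum_{y\ne x}\delta_y,\qquad\theta'=\sum_{y\ne x}(A+\alpha_y)\,\delta_{y+\beta_y/A}.$$
Letting $A\to\infty$ gives $\varepsilon\le d$.

We may assume $d>0$. By duality there is $T(t)=\sum_{|k|<N}T_ke(kt)$ with $\sum|T_k|=1/d$, with $T(x)=1$, and with $T(y)=T'(y)=0$ at the other nodes. Let $n=N+h$ and
$$P(t)=e((N-1)t)\,T(t)\,\big(1-e((h+1)(t-x))\big)^2.$$
This polynomial has degree at most $2n$, vanishes to order at least two on $X$, and satisfies $\|P\|_\infty\le4/d$. Divide the inequality of Lemma 6(iii) by $|t-x|^2$ and let $t\to x$:
$$4\pi^2(h+1)^2\le(4/d)\,n^2e^{-2K_x}.$$
Thus $\varepsilon\le d\le\lambda^2e^{-2K_x}$ for every $x\in X$, as required.

### 3.3 The lower bound on $\sigma$

**Lemma 7.** *Let $\nu$ have integer mass $k$ and density between $h$ and $N$. For each $x\in\mathbb T$ there is a sum $\nu_x$ of $k$ unit point masses such that*
$$U^{\nu_x}(x)\ge U^\nu(x),\qquad U^{\nu_x}\le U^\nu+2\log\lambda+17\quad\text{on }\mathbb T.$$

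*Proof.* Assume $k\ge1$. Cut $[x,x+1]$ into $k$ intervals of $\nu$-mass one. Each has length at most $2/(h+1)$. Put a unit mass at the $\nu$-barycentre of each interval. Since $\ell$ is concave on $(0,1)$, Jensen's inequality gives the first claim.

Let $\psi(s)=(\nu-\nu_x)((x,s])$, extended periodically. Then $|\psi|\le1$. By the choice of barycentres, $\psi$ has integral zero over each of the $k$ intervals. So $\psi$ has a primitive bounded in absolute value by $2/(h+1)$.

Fix $t$ and let $\Phi(u)=\psi(t+u)-\psi(t-u)=(\nu-\nu_x)((t-u,t+u])$. Since $\ell(s)=\log2-\int_{|s|_{\mathbb T}}^{1/2}\pi\cot\pi u\,du$, we have
$$U^{\nu_x}(t)-U^\nu(t)=\int_0^{1/2}\Phi(u)\,\pi\cot\pi u\,du.$$
Here $\pi\cot\pi u$ is decreasing and lies in $[0,1/u]$. Put $u_0=1/(2h+2)$ and split the integral into three parts.

- On $(0,\frac1{2N})$ we have $\Phi(u)\le2Nu$. This part is at most $1$.
- On $(\frac1{2N},u_0)$ we have $\Phi\le2$. This part is at most $2\log\lambda$.
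- On $(u_0,\frac12)$ the second mean value theorem gives the bound $u_0^{-1}\sup_u|\int_{u_0}^u\Phi|\le16$. ∎

Now let $n=N-2h$, and take $\nu,b$ from Lemma 6(i) for $\mu_X$. The measure $\nu+h\,dt$ has the same potential as $\nu$. Its mass is $N-h-M$ and its density lies between $h$ and $N$. For $x\in X$, apply Lemma 7 to it.

Let $P$ be the monic polynomial of degree $N-h$ whose zeros are the nodes and the atoms of $\nu_x$. Then $\log|P|=U^{\mu_X+\nu_x}$, so
$$\|P\|_\infty\le C\lambda^2e^b,\qquad |P'(x)|\ge n\,e^{b-K_x}.$$
Here the derivative is taken in $t$. The polynomial
$$L_x(t)=\frac{2\pi i\,P(t)}{P'(x)\,(e(t-x)-1)}\cdot\frac1{h+1}\sum_{j=0}^he(j(t-x))$$
has degree $N-1$. It equals $1$ at $x$ and vanishes at the other nodes.

Bernstein's inequality gives $|P(t)|\le\|P\|_\infty\min(1,2\pi N|t-x|_{\mathbb T})$. Since $n\ge N/2$,
$$|L_x(t)|\le C\lambda^2e^{K(X,n)}\phi(t-x),\qquad \phi(u)=\min\Big(1,\frac1{N|u|_{\mathbb T}}\Big)\min\Big(1,\frac\lambda{N|u|_{\mathbb T}}\Big).$$
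Summing over arcs of length $1/N$ gives
$$\int\phi\le \frac{C(1+\log\lambda)}N,\qquad\sum_{x\in X}\phi(t-x)\le C\kappa(1+\log\lambda).$$
For $a\in\mathbb C^X$ put $G=\sum_x\overline{a_x}L_x$. By Cauchy–Schwarz with weights $\phi(t-x)$,
$$\|G\|_{L^2}\le C\lambda^2(1+\log\lambda)\sqrt{\kappa/N}\;e^{K(X,n)}\|a\|_2.$$
On the other hand, Parseval's identity gives
$$\|a\|_2^2=\sum_xa_xG(x)\le\|G\|_{L^2}\|Va\|_2.$$
Together these prove the first inequality in (3). ∎

**Remark (the other singular values).** For $1\le k\le M$, Theorem 2 gives
$$\log\sigma_k(V)=-\min_{Y\subset X,\,|Y|=k}K(Y,N)+O(\log 2N).$$
Indeed, $\sigma_k(V)\ge\sigma_{\min}(V_N(Y))$ for all such $Y$. Conversely, let $B$ be the $M\times k$ matrix of leading right singular vectors, and choose the rows $Y$ to maximize $|\det B_Y|$. By Cramer's rule the entries of $BB_Y^{-1}$ have modulus at most one. Hence $\|B_Y^{-1}\|\le M$, and $\sigma_{\min}(V_N(Y))\ge\sigma_k(V)/M$.

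## 4. An explicitly solvable model

Fix $m\le r\le Q$. Let $\mu^*$ have density $Q$ on $\{|t|_{\mathbb T}\le \frac m{2Q}\}$ and zero elsewhere, so that its mass is $m$. Put
$$\xi(u)=\frac{\sin\frac{\pi m}{2Q}}{\sin\frac{\pi u}{2Q}},\qquad E(r)=\int_r^Q\operatorname{artanh}\xi(u)\,du.$$
Then
$$E(r)=\frac12\int_{r-m}^{r+m}\log\cot\frac{\pi u}{4Q}\,du=-m\log\Theta\Big(\frac rQ,\frac mr\Big). \tag{4}$$
For the first equality, both sides vanish at $r=Q$. Their derivatives agree because
$$\operatorname{artanh}\frac{\sin A}{\sin B}=\frac12\log\frac{\tan\frac{B+A}2}{\tan\frac{B-A}2}.$$
The second equality is a change of variables.

**Lemma 8.** *The function $v=w_{\mu^*,r}$ satisfies $\max v=v(0)=E(r)$. It equals $\mathrm{const}-U^{\mu^*+\nu^*}$, where $\nu^*\geq0$ has bounded density, has mass $r-m$, and is supported in*
$$J=\{t:|\sin\pi t|\ge\xi(r)\}.$$
*Moreover $v=0$ on $J$. If $m\ge2$, then $v(\frac1{2Q})\ge E(r)-1$.*

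*Proof.* For $0<\xi<1$ define
$$\omega_\xi(t)=\Big(1-\frac{\xi^2}{\sin^2\pi t}\Big)^{-1/2}\ \text{ if }|\sin\pi t|>\xi,\qquad g_\xi(t)=\operatorname{arcosh}\frac{|\cos\pi t|}{\sqrt{1-\xi^2}}\ \text{ if }|\sin\pi t|<\xi,$$
and let both functions be zero elsewhere. They are the classical equilibrium density and Green function of a circular arc:
$$\int_{\mathbb T}\omega_\xi=1,\qquad U^{\omega_\xi}=\log\sqrt{1-\xi^2}+g_\xi .$$
(To check this, substitute $\cos\pi t$, which turns $\omega_\xi$ into an arcsine law, and use $\ell(t-s)+\ell(t+s)=\log(4|\cos^2\pi t-\cos^2\pi s|)$.) Also $\max g_\xi=g_\xi(0)=\operatorname{artanh}\xi$.

Define
$$\eta=\int_r^Q\omega_{\xi(u)}\,du,\qquad v=\int_r^Qg_{\xi(u)}\,du=U^\eta+\text{const}.$$
Then $v\ge0$ and $\max v=v(0)=E(r)$. Since $\xi(u)$ is decreasing, $v=0$ on $J$. Note that $\frac12\in J$.

If $|t|_{\mathbb T}\le\frac m{2Q}$, then $\eta(t)=0$. For other $t$ put $\xi'=\sin(\frac{\pi m}{2Q})/|\sin\pi t|<1$. The definitions give the symmetry
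$$\omega_{\xi(u)}(t)=\omega_{\xi'}\Big(\frac u{2Q}\Big).$$
Therefore
$$\eta(t)=2Q\int_{r/(2Q)}^{1/2}\omega_{\xi'}\le Q,$$
with equality when $|\sin\pi t|\le\xi(r)$.

Hence $\nu^*=Q-\eta-\mu^*$ is a bounded nonnegative density supported in $J$. Its mass is $Q-(Q-r)-m=r-m$. Since Lebesgue measure has zero potential, $v=\text{const}-U^{\mu^*+\nu^*}$. By Lemma 6(ii), $v=w_{\mu^*,r}$.

Finally let $m\ge2$, $a=\frac m{2Q}$ and $t=\frac1{2Q}$. The potential $U^{\nu^*}$ is even and concave on $(-a,a)$, so
$$v(0)-v(t)\le U^{\mu^*}(t)-U^{\mu^*}(0)=Q\int_{a-t}^a[\ell(u+t)-\ell(u)]\,du\le\tfrac12\log2.$$
The last step uses $\ell(u+t)-\ell(u)\le\log(1+t/u)$ and $u\ge t$. ∎

**Lemma 9.** *If $m\le r_1\le r_2\le Q$ and $r_2\le(1+\frac1{10m})r_1$, then*
$$E(r_1)-E(r_2)\le\tfrac13\log m+C.$$

*Proof.* For $0<\delta\le1$, the ratio $\sin(\delta A)/\sin A$ is nondecreasing on $(0,\pi/2]$. Hence $\xi(u)\le\sin\frac{\pi m}{2u}$. Also
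$$\operatorname{artanh}\sin A=\int_0^A\sec\le-\frac\pi2\log\Big(1-\frac{2A}\pi\Big).$$
So $\operatorname{artanh}\xi(u)\le\frac\pi2\log(1+\frac m{u-m})$.

If $r_1\ge2m$, the integral of this bound over $[r_1,r_2]$ is at most $\pi/10$. Otherwise $r_2-r_1\le1/5$, and the integral is at most $\frac\pi2\int_0^{1/5}\log(1+m/u)\,du\le\frac\pi{10}\log m+C$. ∎

## 5. The periodic model is the worst case

The next inequality is the central step. It has no error term.

**Proposition 10.** *Let $\mu$ be a $1$-periodic density with*
$$0\le\mu\le1/\Delta,\qquad\int_a^{a+R}\mu\le m\quad\text{for all }a\in\mathbb R.$$
*Put $r=nR$ and $Q=R/\Delta$, and assume $m<r\le Q$. Then $w_{\mu,n}\le E(r)$ everywhere.*

*Proof.* Averaging over $a$ gives $\mu(\mathbb T)\le m/R<n$. Take $\nu$ from Lemma 6(i). Regard
$$w=w_{\mu,n}\qquad\text{and}\qquad w^*(t)=v(t/R)$$
as continuous nonnegative functions on $\mathbb R$, with periods $1$ and $R$. Let $w(t,y)$ and $w^*(t,y)$ be their bounded harmonic extensions to $y>0$.

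**Step 1: normal derivatives.** Put
$$f=\mu+\nu-n,\qquad f^*(t)=R^{-1}(\mu^*+\nu^*)(t/R)-n.$$
Both have mean zero over a period. The Fourier coefficients of $\ell$ are $-1/(2|k|)$ for $k\ne0$, so $\partial_yw$ is the Poisson integral of $-\pi f$. Thus for bounded measurable $S$,
$$\int_Sw(t,y)\,dt=\int_Sw-\pi y\int_Sf+o(y)\qquad(y\downarrow0). \tag{5}$$
The same holds for $w^*$ and $f^*$.

Suppose $|S|=2s$, $\operatorname{diam}S\le R$, and $w>0$ on $S$. Then $\nu(S)=0$, so
$$\int_Sf\ \le\ \min(2s/\Delta,\,m)-2ns\ \le\ \int_{-s}^sf^*. \tag{6}$$

**Step 2: a subharmonic maximal function.** For $0\le s\le R/2$ and $y\ge0$ define
$$W(s,y)=\max\Big\{\int_Sw(t,y)\,dt:\ |S|=2s,\ \operatorname{diam}S\le R\Big\}.$$
The maximum exists. Within a window $[a,a+R]$ it is attained by taking the points where $w(\cdot,y)$ is largest, and the resulting value is continuous and periodic in $a$. Since $w$ is bounded and uniformly continuous, $W$ is bounded and continuous.

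We claim that $W$ is subharmonic in the open half-strip. Fix an interior point $(s_0,y_0)$. Since $w(\cdot,y_0)$ is real analytic, there is an optimal set of the form
$$S=\bigcup_{i=1}^k[a_i,b_i],\qquad a_1<b_1<\dots<a_k<b_k.$$
For $s$ near $s_0$, form $S(s)$ by moving $a_k$ to $a_k-(s-s_0)$ and adding $s-s_0$ to every other endpoint. Then $|S(s)|=2s$. If $k\ge2$, the diameter is unchanged. If $k=1$, it equals $2s<R$. So $S(s)$ is admissible.

Let $H(s,y)=\int_{S(s)}w(t,y)\,dt$. Every endpoint moves with velocity $\pm1$, so
$$H_{ss}=\int_{S(s)}w_{tt}\,dt=-H_{yy}.$$
Thus $H$ is harmonic, $H\le W$ near $(s_0,y_0)$, and equality holds at that point. This gives the local sub-mean-value inequality and proves the claim.

**Step 3: the maximum principle.** The function $\int_{-s}^sw^*(t,y)\,dt$ is harmonic by the same computation. Hence
$$F(s,y)=W(s,y)-\int_{-s}^sw^*(t,y)\,dt$$
is bounded, continuous and subharmonic.

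On the left side of the half-strip, $F(0,y)=0$. On the right side, $F(R/2,y)\le F(R/2,0)$. This is because Poisson averaging does not increase $\sup_a\int_a^{a+R}w$, and it preserves the integral of $w^*$ over a period. The maximum principle for bounded subharmonic functions in a half-strip now gives
$$D:=\sup F=\max_sF(s,0).$$

Suppose $D>0$. Let $s_0>0$ be the smallest $s$ with $F(s,0)=D$, and let $S$ be optimal for $W(s_0,0)$. The set $S\cap\{w=0\}$ is null. Otherwise, deleting it would give a smaller $s$ with $F(s,0)\ge D$, because $w^*\ge0$. So we may assume $w>0$ on $S$. By (5),
$$F(s_0,y)\ge D+\pi y\Big(\int_{-s_0}^{s_0}f^*-\int_Sf\Big)+o(y). \tag{7}$$

If $s_0=R/2$, the bracket is at least $nR-m>0$. This contradicts $F\le D$.

If $s_0<R/2$, the bracket is nonnegative by (6). But the maximum principle on the rectangle $[0,R/2]\times[0,\pi]$ gives
$$F(s,y)\le D-D\,\frac{\sinh(R/2-s)}{\sinh(R/2)}\,\sin y.$$
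This contradicts (7) for small $y$.

Therefore $F\le0$. In particular $\int_{t-s}^{t+s}w\le\int_{-s}^sw^*$ for all $t$ and all $s\le R/2$. Dividing by $2s$ and letting $s\to0$ gives $w(t)\le w^*(0)=E(r)$. ∎

## 6. From densities to nodes

**Proposition 11.** *Let $r=nR$ and $Q=R/\Delta$.*

*(i) Suppose $X+\mathbb Z$ is $\Delta$-separated and has at most $m$ points in every half-open interval of length $R$. If $m<r\le Q$, then*
$$K(X,n)\le E(r)+\log(n\Delta)+C.$$

*(ii) Suppose $R=1/q$ and $X$ consists of $q$ equally spaced clusters, each of $m$ nodes with spacing $\Delta$. If $m\le r\le Q$, then*
$$|K(X,n)-E(r)-\log(n\Delta)|\le C.$$

*Proof.* Spread each node uniformly over the interval of length $\Delta$ centred at it. The resulting density $\tilde\mu$ is at most $1/\Delta$. It is an average of translates of $\mu_X$, so it gives mass at most $m$ to every interval of length $R$.

Let $Z=U^{\mu_X}-U^{\tilde\mu}$. Euler's product for the sine gives
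$$Z(t)=\sum_{x\in X+\mathbb Z}\zeta\Big(\frac{t-x}\Delta\Big),\qquad\zeta(u)=-\int_0^{1/2}\log\Big|1-\frac{s^2}{u^2}\Big|\,ds.$$
For $|u|\le\frac12$ we have $\zeta(u)=\log|u|+O(1)$. For $|u|\ge\frac12$ we have $0\le\zeta(u)\le C/u^2$. By separation, $Z\le C$ everywhere, and $Z\ge0$ at distance at least $\Delta/2$ from $X$. Moreover, for $x\in X$,
$$\Big|\lim_{t\to x}\big[Z(t)-\log(|t-x|/\Delta)\big]\Big|\le C. \tag{8}$$

Use the optimal measure for $\tilde\mu$ as a competitor in (2) for $\mu_X$. This gives $w_{\mu_X,n}\le w_{\tilde\mu,n}-Z+C$. By (8),
$$K(X,n)\le\max w_{\tilde\mu,n}+\log(n\Delta)+C. \tag{9}$$
Part (i) now follows from Proposition 10.

For (ii), translate $X$ so that one cluster is centred at $0$. Then $\tilde\mu(t)=q\mu^*(qt)$. Put $\tilde\nu(t)=q\nu^*(qt)$. The identity $\sum_{j=0}^{q-1}\ell(t+j/q)=\ell(qt)$, with Lemmas 6(ii) and 8, gives
$$w_{\tilde\mu,n}(t)=v(qt)=\tilde b-U^{\tilde\mu+\tilde\nu}(t)$$
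for a constant $\tilde b$. So (9) gives the upper bound in (ii).

For the lower bound, take $\nu,b$ from Lemma 6(i) for $\mu_X$. The set $\{t:qt\in J\}$ is nonempty, contains $\operatorname{supp}\tilde\nu$, and has distance at least $\Delta/2$ from $X$. On this set $U^{\tilde\mu+\nu}\le U^{\mu_X+\nu}\le b$ and $U^{\tilde\mu+\tilde\nu}=\tilde b$. Hence on this set
$$U^\nu\le U^{\tilde\nu}+b-\tilde b.$$
The inequality extends to all of $\mathbb T$. This follows from (D) if $r>m$, and is trivial if $r=m$, when both measures vanish. Therefore
$$w_{\mu_X,n}(t)\ge v(qt)-Z(t).$$
There is a node $x$ with $qx=0$ if $m$ is odd, and one with $qx=\frac1{2Q}$ if $m$ is even. At this node, (8) and Lemma 8 give $K_x\ge E(r)+\log(n\Delta)-C$. ∎

## 7. Proofs of Theorem 1 and the corollaries

For Theorem 1, put $\Delta=\tau/N$, $R=\rho/N$ and $Q=\rho/\tau$. By (4), $e^{-E(\rho)}=\Theta^m$.

**Proof of Theorem 1(a).** Take
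$$h=\Big\lfloor\frac{\gamma N}{40m}\Big\rfloor,\qquad n=N-2h,\qquad r=nR.$$
Then $\lambda\le40m/\gamma$ and $\kappa\le m$. Also $r\ge\rho(1-\frac\gamma{20m})$. Since $\rho\ge m+\gamma$, it follows that
$$m<r\le\rho\le Q,\qquad\rho\le\Big(1+\frac1{10m}\Big)r.$$
In particular $M\le m/R<n$. Proposition 11(i) and Lemma 9 give
$$K(X,n)\le E(\rho)+\log\tau+\tfrac13\log m+C.$$
Insert this in (3) and use $1+\log\lambda\le C\lambda^{1/6}$:
$$\sigma(X,N)\ge c\,(\gamma/m)^{13/6}\,m^{-5/6}\,\tau^{-1}\Theta^m.$$
By (1), the right side is at least $c(\gamma/m)^3\Theta^{m-1}$. ∎

**Proof of Theorem 1(b).** The lift of $X^*$ has period $R$, with $m$ points per period. The gap between clusters is $R-(m-1)\Delta\ge\Delta$. So $X^*$ is regular.

Take $h=\lfloor N/(40m)\rfloor$, $n=N+h$ and $r=nR$. Then $\lambda\le40m$ and $\rho\le r\le(1+\frac1{40m})\rho$.

If $r\le Q$, then (3), Proposition 11(ii), Lemma 9 and (1) give
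$$\sqrt{\varepsilon(X^*,N)}\le Cm\,\tau^{-1}e^{-E(r)}\le Cm^{4/3}\tau^{-1}\Theta^m\le Cm^{4/3}\Theta^{m-1}.$$

If $r>Q$, apply Lemma 9 with $r_1=\rho$ and $r_2=Q$. Since $E(Q)=0$, we get $\Theta^{m-1}\ge\Theta^m\ge cm^{-1/3}$. The claim then follows from $\varepsilon\le1$, which holds because one can delete an atom of amplitude one. ∎

**Proof of Corollary 3.** By transposition assume $p'\le p$. Up to unitary diagonal factors, $A=V_p(X)$, where $X$ is one cluster of $m=p'$ nodes with spacing $1/Q$. Proposition 11(ii), with $q=1$ and $n=r=p$, gives $K(X,p)=E(p)+O(\log Q)$. Now apply Theorem 2, formula (4), and the bounds $\sqrt p\le\sigma_{\max}(A)\le\sqrt Q$. ∎

**Proof of Corollary 4.** Every $m$-point set with separation at least $\tau/N$ is $(m,N,\tau)$-regular. Apply Theorem 1 with $\rho=N$, so that $\gamma=1$ and $q=1$. ∎

**Proof of Corollary 5.** We may assume that $\Lambda$ is finite. For large $N$, the set $\Lambda/N$ modulo $1$ is $(m,\rho,\tau)$-regular. Theorem 1(a) bounds $N^{-1}\sum_{k=0}^{N-1}|\sum_xa_xe(kx/N)|^2$ from below. These Riemann sums converge to the squared $L^2(0,1)$ norm. ∎

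## References

[AB] C. Aubel, H. Bölcskei, Vandermonde matrices with nodes in the unit disk and the large sieve, *Appl. Comput. Harmon. Anal.* 47 (2019).

[AI] S. Avdonin, S. Ivanov, Exponential Riesz bases of subspaces and divided differences, *St. Petersburg Math. J.* 13 (2002).

[Ba] A. Barnett, How exponentially ill-conditioned are contiguous submatrices of the Fourier matrix?, *SIAM Rev.* 64 (2022).

[Bae] A. Baernstein II, Integral means, univalent functions and circular symmetrization, *Acta Math.* 133 (1974).

[BDGY] D. Batenkov, L. Demanet, G. Goldman, Y. Yomdin, Conditioning of partial nonuniform Fourier matrices with clustered nodes, *SIAM J. Matrix Anal. Appl.* 41 (2020).

[BG] D. Batenkov, G. Goldman, Single-exponential bounds for the smallest singular value of Vandermonde matrices in the sub-Rayleigh regime, *Appl. Comput. Harmon. Anal.* 55 (2021).

[BKL] C. Baiocchi, V. Komornik, P. Loreti, Ingham–Beurling type theorems with weakened gap conditions, *Acta Math. Hungar.* 97 (2002).

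[CLZ] L. Chen, R. Lin, H. Zhang, Smallest singular value estimates for nonuniform Fourier matrices via periodic nonuniform sampling, arXiv:2608.21960.

[DN] L. Demanet, N. Nguyen, The recoverability limit for superresolution via sparsity, arXiv:1502.01385.

[Do] D. Donoho, Superresolution via sparsity constraints, *SIAM J. Math. Anal.* 23 (1992).

[KN1] S. Kunis, D. Nagel, On the condition number of Vandermonde matrices with pairs of nearly-colliding nodes, arXiv:1812.08645.

[KN2] S. Kunis, D. Nagel, On the smallest singular value of multivariate Vandermonde matrices with clustered nodes, arXiv:1907.07119.

[LA] P. Liu, H. Ammari, A mathematical theory of super-resolution and two-point resolution, arXiv:2211.15208.

[Li] W. Li, Multiscale estimates for the condition number of non-harmonic Fourier matrices, arXiv:2308.00617.

[LL] W. Li, W. Liao, Stable super-resolution limit and smallest singular value of restricted Fourier matrices, *Appl. Comput. Harmon. Anal.* 51 (2021).

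[LZ] P. Liu, H. Zhang, A theory of computational resolution limit for line spectral estimation, *IEEE Trans. Inform. Theory* 67 (2021).

[Mo] A. Moitra, Super-resolution, extremal functions and the condition number of Vandermonde matrices, *STOC* 2015.

[Sl] D. Slepian, Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: the discrete case, *Bell System Tech. J.* 57 (1978).

[ST] E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[SU] R. Shah, J. Urschel, On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices, arXiv:2604.15135.

[To] V. Totik, *Weighted Approximation with Varying Weight*, Lecture Notes in Math. 1569, Springer, 1994.
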